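\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Hadwiger's conjecture for cap bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arman, Kaire and Prymak proved, with computer assistance, that every cap body in $\R^n$, $n\ge3$, can be illuminated by fewer than $2^n$ directions.

We give a short proof with no computer assistance. It uses independent random pairs of opposite directions and one inequality between the areas of a spherical zone and a spherical cap. It also gives the bound $\frac32\sqrt{\pi n}\,2^{n/2}$. A separate refinement recovers or improves their numerical bounds for $n\le15$.
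\end{abstract}

\maketitle

\section{Introduction}

A unit vector $v$ illuminates a boundary point $x$ of a convex body $K\subset\R^n$ if $x+tv$ is interior to $K$ for some $t>0$. Let $I(K)$ be the least number of directions that together illuminate the whole boundary. Hadwiger's covering conjecture~\cite{H}, in the form given to it by Boltyanski~\cite{B}, asserts that $I(K)<2^n$ unless $K$ is a parallelotope, in which case $I(K)=2^n$. See~\cite{BK} for its history, and~\cite{AHZ,Go} for recent work on general bodies.

Let $\B^n$ be the closed unit ball. A \emph{cap body} is a convex set of the form
\[
K=\bigcup_{i=1}^m\operatorname{conv}(\{x_i\}\cup\B^n),\qquad x_1,\dots,x_m\in\R^n\setminus\B^n .
\]
The sets in this union are the \emph{spikes} of $K$, and the points $x_i$ are its \emph{vertices}. We write $I(\cK^n_c)$ for the maximum of $I(K)$ over all cap bodies in $\R^n$.

Nasz\'odi~\cite{Na} showed that $I(\cK_c^n)$ is exponentially large. Symmetric cap bodies were studied by Ivanov and Strachan~\cite{IS} and by Bezdek, Ivanov and Strachan~\cite{BIS}. Without symmetry, Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} obtained $I(\cK^n_c)<1.19851^n$ for sufficiently large $n$. Arman, Kaire and Prymak then settled the conjecture for cap bodies, for $n=3$ in~\cite{AKP-3d} and for $n\ge4$ in~\cite{AKP}. Their proof uses randomly rotated simplices and cross-polytopes. For $n\le12$ it depends on linear programs solved by computer, and for $n\ge4$ the coefficients of these programs come from certified numerical integration. Our purpose is to give a simpler proof of their result.

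\begin{theorem}\label{thm:main}
For every $n\ge3$ we have $I(\cK^n_c)<2^n$. In addition,
\begin{equation}\label{eqn:explicit}
I(\cK^n_c)<\tfrac32\sqrt{\pi n}\,2^{n/2}.
\end{equation}
\end{theorem}

This contains the explicit estimate~\cite[Th.~2]{AKP}, which holds for $n\ge9$ and has, in place of $\frac32$, the larger factor $1+\frac3n+\frac n2\ln\frac n2+\ln\frac2{\sqrt{n-1}}$.

From~\cite{AKP-3d,AKP} we keep the overall plan: choose directions at random, estimate the expected number of missed vertices by the total area of their caps, and treat those vertices separately. Choosing at random and then repairing goes back to Rogers' work on coverings~\cite{Ro}. What changes here is that the directions come in \emph{independent opposite pairs}. The probability of missing a vertex is then a power of the area of a spherical zone, so no intersections of caps occur. One monotonicity statement (Lemma~\ref{lem:key}) compares this power with the area of the cap for all radii at once, and replaces the linear programs.

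The papers~\cite{AKP-3d,AKP} also give sharper numbers in small dimensions. These are not needed for the conjecture, but they too can be obtained without linear programming or numerical integration.

\begin{theorem}\label{thm:small}
For $3\le n\le15$, the number $I(\cK^n_c)$ is at most the entry in the second row below. The third row lists the bounds of~\cite{AKP-3d,AKP}.
\[
\begin{array}{c|ccccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
I(\cK^n_c)\le&6&11&17&27&44&65&92&134&196&290&436&664&1022\\
\text{earlier}&6&11&17&27&44&66&103&157&236&353&520&769&1127
\end{array}
\]
\end{theorem}

Section~\ref{sec:prel} contains three lemmas, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. That proof relies on no earlier result about cap bodies. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:prel}

\subsection{Areas of zones and caps}
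Let $\sigma$ be the uniform probability measure on the unit sphere $\Sp^{n-1}$. For $n\ge2$ and $0\le\phi\le\frac\pi2$, put
\[
w_n:=\int_0^{\pi/2}\sin^{n-2}t\,dt,\qquad
p_n(\phi):=\frac1{w_n}\int_0^\phi\cos^{n-2}t\,dt,\qquad
q_n(\phi):=\frac1{w_n}\int_0^\phi\sin^{n-2}t\,dt .
\]
For a unit vector $u$, the zone $\{v\in\Sp^{n-1}:|\langle u,v\rangle|\le\sin\phi\}$ has measure $p_n(\phi)$. A cap of angular radius $\phi$ has measure $\frac12q_n(\phi)$. Note that $p_n(\phi)=1-q_n(\frac\pi2-\phi)$ and $nw_{n+2}=(n-1)w_n$. We drop the index $n$ when it is fixed.

\subsection{Cap bodies and illumination}
Fix a cap body $K\subset\R^n$, $n\ge3$. Discarding redundant vertices, we assume that no vertex lies in the spike of another. Put $u_i:=x_i/\|x_i\|$ and $\phi_i:=\arccos(1/\|x_i\|)$. Then
\[
C_i:=\{y\in\Sp^{n-1}:\langle y,x_i\rangle>1\}
\]
is the open cap with centre $u_i$ and radius $\phi_i\in(0,\frac\pi2)$. We say that a direction $v$ \emph{lights} $x_i$ if $\langle v,u_i\rangle<-\sin\phi_i$. For instance, $-u_i$ lights $x_i$. The following facts are known (see~\cite{IS,BIS}), and we include their proofs.

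\begin{lemma}\label{lem:geom}
{\rm(i)} The caps $C_i$ are pairwise disjoint, and $\sum_i\frac12q(\phi_i)<1$.

{\rm(ii)} A set of directions illuminates $K$ if it positively spans $\R^n$ and lights every vertex.
\end{lemma}

\begin{proof}
(i) Let $i\ne j$. Points of the segment $[x_i,x_j]$ close to $x_i$ lie in $K$, and hence in the $i$-th spike. So the ray from $x_i$ through $x_j$ meets $\B^n$. It does so before reaching $x_j$, because $x_j$ is not in that spike. Thus $[x_i,x_j]$ meets $\B^n$, and no unit vector $y$ has both $\langle y,x_i\rangle>1$ and $\langle y,x_j\rangle>1$. The boundary of $C_1$ is infinite, and each of the other caps touches it in at most one point. Hence the closures of the caps leave a nonempty open set uncovered, and the total measure is less than $1$.

(ii) Write a boundary point of $K$ as $z=\lambda x_i+(1-\lambda)y$, with $y\in\B^n$ and $0\le\lambda\le1$. If $\lambda=0$, then $z\in\Sp^{n-1}$. Some direction $v$ in our set has $\langle v,z\rangle<0$, and it illuminates $z$. If $\lambda>0$, take $v$ that lights $x_i$ and put $t=-\langle v,x_i\rangle>0$. Then $\|x_i+tv\|<\|x_i\|\cos\phi_i=1$, so $z+\lambda tv=\lambda(x_i+tv)+(1-\lambda)y$ is interior to $\B^n$.
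\end{proof}

\subsection{Random pairs of directions}
The pair $\pm v$ fails to light $x_i$ exactly when $|\langle v,u_i\rangle|\le\sin\phi_i$, that is, when the hyperplane $v^\perp$ meets the closure of $C_i$. This is the point of view of~\cite{IS}.

\begin{lemma}\label{lem:avg}
Let $v_1,\dots,v_k$ be random unit vectors whose span almost surely has dimension at least $n-1$. Suppose that $M>0$ and
\begin{equation}\label{eqn:hyp}
\mathbb{P}\Bigl(\max_j|\langle u,v_j\rangle|\le\sin\phi\Bigr)\le\frac M2\,q(\phi)
\qquad\text{for all } u\in\Sp^{n-1},\ 0<\phi<\tfrac\pi2 .
\end{equation}
Then there are $2k$ directions that positively span $\R^n$ and leave fewer than $M$ vertices of $K$ unlit. In particular, $I(K)<2k+M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}(i), the expected number of vertices left unlit by $\pm v_1,\dots,\pm v_k$ is at most $M\sum_i\frac12q(\phi_i)<M$. Fix an outcome with fewer than $M$ unlit vertices and with span of dimension at least $n-1$. If the span is $\R^n$, these directions positively span $\R^n$. If it is a hyperplane $z^\perp$, replace $\pm v_1$ by $\pm v_1+\varepsilon z$ and $\pm v_2$ by $\pm v_2-\varepsilon z$, and normalize. For small $\varepsilon>0$ the lit vertices stay lit. The positive hull now contains $\pm z$ and all the original $\pm v_j$, so it is $\R^n$. Finally, add $-u_i$ for each unlit vertex $x_i$ and apply Lemma~\ref{lem:geom}(ii).
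\end{proof}

If $v_1,\dots,v_k$ are independent and uniform and $k\ge n-1$, then the condition on the span holds, and the left side of~\eqref{eqn:hyp} equals $p(\phi)^k$.

\subsection{An inequality between zones and caps}

\begin{lemma}\label{lem:key}
Let $n\ge3$ and $R(\phi):=p(\phi)\tan^{n-2}\phi\,/\,q(\phi)$. Fix $\alpha\in(0,\frac\pi2)$ and put $r:=R(\alpha)$. Then $r\ge n-1$, and
\[
\frac{p(\phi)^r}{q(\phi)}\le\frac{p(\alpha)^r}{q(\alpha)}\qquad\text{for all }0<\phi<\tfrac\pi2 .
\]
\end{lemma}

\begin{proof}
Put $\tau=\tan\phi$ and substitute $\tan t=\tau y$ in the integrals defining $p$ and $q$. This gives
\[
\frac1{R(\phi)}=\frac{\int_0^1y^{n-2}h_\tau(y)\,dy}{\int_0^1h_\tau(y)\,dy},
\qquad h_\tau(y):=(1+\tau^2y^2)^{-n/2}.
\]
The right side is a weighted mean of the increasing function $y^{n-2}$. For $\tau'>\tau\ge0$ the ratio $h_{\tau'}/h_\tau$ decreases in $y$. By Chebyshev's integral inequality, the mean therefore decreases as $\tau$ grows. It equals $\frac1{n-1}$ at $\tau=0$. So $R$ is increasing and $R\ge n-1$. Since $q'=p'\tan^{n-2}\phi$, we have
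\[
\Bigl(\ln\frac{p^r}{q}\Bigr)'=\frac{q'}{q}\Bigl(\frac rR-1\Bigr).
\]
This is nonnegative for $\phi\le\alpha$ and nonpositive for $\phi\ge\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (all dimensions $n\ge3$)}\label{sec:main}

Put $b:=1/q(\frac\pi4)$ and apply Lemma~\ref{lem:key} with $\alpha=\frac\pi4$. Here $p(\alpha)=1-\frac1b$, so $r=b-1$. By Bernoulli's inequality, $p(\alpha)^r=(1+\frac1r)^{-r}\le\frac12$. For $k:=\lfloor b\rfloor\ge r\ge n-1$ we obtain
\[
p(\phi)^k\le p(\phi)^r\le\frac b2\,q(\phi),\qquad 0<\phi<\tfrac\pi2 .
\]
Lemma~\ref{lem:avg}, for $k$ independent uniform vectors and $M=b$, gives $I(K)<2k+b$. Hence
\begin{equation}\label{eqn:3b}
I(\cK^n_c)\le3\lfloor b\rfloor .
\end{equation}
Comparing $\int_0^{\pi/4}\sin^{n-2}t\,dt$ with $\int_0^{\pi/4}\sin^{n-2}t\cos t\,dt$, we find
\begin{equation}\label{eqn:b}
b<(n-1)w_n\,2^{(n-1)/2}.
\end{equation}
Since $\cos t\le e^{-t^2/2}$ on $[0,\frac\pi2]$, we have $(n-1)w_n=n\int_0^{\pi/2}\cos^nt\,dt\le\sqrt{\pi n/2}$, and~\eqref{eqn:explicit} follows. It remains to compare with $2^n$.

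For $n\ge5$ we have $w_n\le w_5=\frac23$ and $n-1\le2^{(n-1)/2}$, so~\eqref{eqn:b} gives $3b<2^n$.

For $n=4$ we have $b=(\frac12-\frac1\pi)^{-1}<6$, so~\eqref{eqn:3b} gives $I(\cK^4_c)\le15$.

For $n=3$ we have $p(\phi)=\sin\phi$ and $q(\phi)=1-\cos\phi$, so $p^2=(1+\cos\phi)q\le2q$. Lemma~\ref{lem:avg}, for two independent uniform vectors and $M=4$, gives $I(\cK^3_c)<8$. \qed

\section{Proof of Theorem~\ref{thm:small} (dimensions $3\le n\le15$)}\label{sec:small}

For $n\ge6$ we save directions by lighting the remaining vertices in pairs. We use Rankin's theorem~\cite{Ra}: among any $2n+1$ unit vectors in $\R^n$, some two make an angle less than $\frac\pi2$.

\begin{lemma}\label{lem:pair}
If the hypotheses of Lemma~\ref{lem:avg} hold with an integer $M$, then $I(K)\le2k+n+\lfloor\frac{M-1}2\rfloor$.
\end{lemma}

\begin{proof}
The directions that light $x_i$ form the open cap with centre $-u_i$ and radius $\frac\pi2-\phi_i$. Suppose that distinct $u_i$ and $u_j$ make an angle $\theta<\frac\pi2$. By Lemma~\ref{lem:geom}(i), $\phi_i+\phi_j\le\theta$, so $(\frac\pi2-\phi_i)+(\frac\pi2-\phi_j)>\theta$. Thus one direction lights both $x_i$ and $x_j$. By Rankin's theorem, we can remove such pairs from the $\ell\le M-1$ unlit vertices until $\nu\le2n$ vertices remain. These we light singly. In total we add $\frac{\ell-\nu}2+\nu\le\frac{M-1}2+n$ directions.
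\end{proof}

\subsection{Dimensions $3\le n\le6$}
Let $v_1,\dots,v_{n-1}$ be a uniformly random orthonormal system. The left side of~\eqref{eqn:hyp} is then $P_n(\sin\phi)$, where for $n\ge2$ and $s>0$ we put
\[
P_n(s):=\sigma\{y\in\Sp^{n-1}:|y_1|,\dots,|y_{n-1}|\le s\},\qquad f_n(s):=P_n(s)/s^{n-1}.
\]
Clearly $f_n(s)\le1$ for $s\ge1$. Two coordinates cannot both exceed $1/\sqrt2$ in absolute value, so
\begin{equation}\label{eqn:large}
P_n(\sin\phi)=1-(n-1)(1-p_n(\phi)),\qquad\tfrac\pi4\le\phi\le\tfrac\pi2 .
\end{equation}
Let $n\ge3$. Given $|y_1|=\sin t$, the other coordinates are uniform on a sphere of radius $\cos t$, so $|y_1|$ is the largest of $|y_1|,\dots,|y_{n-1}|$ with probability $P_{n-1}(\tan t)$. By symmetry,
\begin{equation}\label{eqn:rec}
P_n(\sin\phi)=(n-1)\int_0^\phi P_{n-1}(\tan t)\,p_n'(t)\,dt=(n-1)\int_0^\phi f_{n-1}(\tan t)\,q_n'(t)\,dt .
\end{equation}
Also, the function
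\begin{equation}\label{eqn:incr}
\frac{q_n(\phi)}{\sin^{n-1}\phi}=\frac1{w_n}\int_0^1\frac{y^{n-2}\,dy}{\sqrt{1-y^2\sin^2\phi}}
\end{equation}
is increasing. Together, \eqref{eqn:rec} and~\eqref{eqn:incr} give the following.
\begin{itemize}
\item[$(*)$] If $f_{n-1}$ increases on $(0,1]$, then $P_n(\sin\phi)/q_n(\phi)$ increases on $(0,\frac\pi4]$, and $f_n$ increases on $(0,1/\sqrt2]$.
\end{itemize}

\smallskip
\emph{Case $n=3$.} For $\phi\ge\frac\pi4$, \eqref{eqn:large} gives $P_3(\sin\phi)=2\sin\phi-1\le\frac32q_3(\phi)$, because $4\sin\phi+3\cos\phi\le5$. The function $f_2(s)=\frac{2}{\pi s}\arcsin s$ increases on $(0,1]$, so by $(*)$ the bound $P_3(\sin\phi)\le\frac32q_3(\phi)$ holds for all $\phi$. Lemma~\ref{lem:avg} with $M=3$ gives $I(\cK^3_c)\le6$.

\smallskip
\emph{Case $n=4$.} On $[1/\sqrt2,1]$ we have $f_3(s)=1-(\frac1s-1)^2$. With $(*)$, this shows that $f_3$ increases on $(0,1]$. So $f_3\le1$ everywhere, and~\eqref{eqn:rec} gives $P_4(\sin\phi)\le3q_4(\phi)$. Lemma~\ref{lem:avg} with $M=6$ gives $I(\cK^4_c)\le11$.

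\smallskip
\emph{Case $n=5$.} We show that $F(\phi):=P_5(\sin\phi)-5q_5(\phi)\le0$. By~\eqref{eqn:rec}, $F'=(4f_4(\tan\phi)-5)\,q_5'$. By $(*)$, $f_4$ increases on $(0,1/\sqrt2]$. On $[1/\sqrt2,1]$, formula~\eqref{eqn:large} shows that $P_4'(s)=\frac{12}\pi\sqrt{1-s^2}$, so $P_4(s)-\lambda s^3$ is concave there for every $\lambda>0$. It also gives
\[
f_4(1/\sqrt2)=\tfrac{6\sqrt2}\pi-\sqrt2>\tfrac54,\qquad f_4(\sqrt3/2)=\tfrac4\pi>\tfrac54,\qquad f_4(1)=1 .
\]
Hence $f_4>\frac54$ on $[1/\sqrt2,\sqrt3/2]$, and $f_4\ge1$ on $[1/\sqrt2,1]$.

Put $\beta:=\arctan(\sqrt3/2)$. On $[0,\beta]$ the derivative $F'$ can change sign only from minus to plus, so $F\le\max\{0,F(\beta)\}$ there. On $[\frac\pi4,\frac\pi2]$ the function $F$ decreases. It therefore suffices to consider $\phi\in[\beta,\frac\pi4]$. There $F'\ge-q_5'$, so
\[
F(\phi)\le F(\tfrac\pi4)+q_5(\tfrac\pi4)-q_5(\beta)=1-8q_5(\tfrac\pi4)-q_5(\beta)<0 .
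\]
In the last step we used $q_5(\phi)=1-\frac32\cos\phi+\frac12\cos^3\phi$, which gives $q_5(\frac\pi4)=1-\frac5{4\sqrt2}=0.116\ldots$ and $q_5(\beta)=1-\frac{17}{7\sqrt7}=0.082\ldots$. Lemma~\ref{lem:avg} with $M=10$ gives $I(\cK^5_c)\le17$.

\smallskip
\emph{Case $n=6$.} For $s\le1/\sqrt2$, the previous case and~\eqref{eqn:incr} give $f_5(s)\le20q_5(\frac\pi4)<\frac{12}5$. On $[1/\sqrt2,1]$ we have $P_5(s)=6s-2s^3-3$. The convex function $\frac{12}5s^4-P_5(s)$ has positive value and positive derivative at $1/\sqrt2$, so it is positive on this interval. Thus $f_5\le\frac{12}5$ everywhere, and~\eqref{eqn:rec} gives $P_6(\sin\phi)\le12q_6(\phi)$. Lemma~\ref{lem:pair} with $M=24$ gives $I(\cK^6_c)\le10+6+11=27$.

\subsection{Dimensions $7\le n\le15$}
We return to independent uniform vectors. By Lemma~\ref{lem:key}, for any $\alpha$ the hypotheses of Lemma~\ref{lem:pair} hold with
\[
k=\lceil r\rceil,\qquad M=\lceil2p(\alpha)^r/q(\alpha)\rceil,\qquad\text{where }r=R(\alpha).
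\]
We take $\sin^2\alpha=0.38$ in all nine dimensions. The values at $\alpha$ are elementary: $p_2=q_2=2\alpha/\pi$, $p_3=\sin\alpha$, $q_3=1-\cos\alpha$, and integration by parts gives
\[
p_{n+2}=p_n+\frac{\sin\alpha\cos^{n-1}\alpha}{(n-1)w_n},\qquad
q_{n+2}=q_n-\frac{\cos\alpha\sin^{n-1}\alpha}{(n-1)w_n}.
\]
The rounded values, which can be checked on a pocket calculator, are in Table~\ref{tbl}. Its last column completes the proof. \qed

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|r|r|c|}
\hline
$n$&$1-p(\alpha)$&$q(\alpha)$&$r$&$2p(\alpha)^r/q(\alpha)$&$2k+n+\lfloor\frac{M-1}2\rfloor$\\
\hline\hline
7&0.103602&0.0203553&12.951&23.83&44\\
8&0.0770676&0.0117666&18.059&39.94&65\\
9&0.0576907&0.00685336&24.783&66.92&92\\
10&0.0434014&0.00401542&33.618&112.07&134\\
11&0.0327840&0.00236396&45.201&187.52&196\\
12&0.0248475&0.00139722&60.362&313.44&290\\
13&0.0188860&0.000828581&80.175&523.36&436\\
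14&0.0143899&0.000492757&106.029&872.89&664\\
15&0.0109874&0.000293758&139.720&1454.25&1022\\
\hline
\end{tabular}
\medskip
\caption{The bound of Lemma~\ref{lem:pair} for $\sin^2\alpha=0.38$.}\label{tbl}
\end{table}

\section{Discussion and remarks}

Suppose that only the area constraint is kept in the linear programs of~\cite{AKP-3d,AKP}. The value of the continuous relaxation is then the largest ratio of an objective coefficient to the corresponding area. Condition~\eqref{eqn:hyp} bounds this ratio without discretizing the radii. For independent pairs, Lemma~\ref{lem:key} locates the worst radius exactly: for the exponent $R(\alpha)$ it is $\alpha$. The choice $\alpha=\frac\pi4$ is convenient because the zone is then the complement of two caps of the same radius.

The bound $6$ for $n=3$ is attained by six caps of radius $\frac\pi4$ centred at the vertices of an octahedron~\cite{IS}. It was remarked in~\cite{AKP-3d} that the weaker bound $7$ could be verified by hand, using a further geometric argument and a case analysis. Sections~\ref{sec:main} and~\ref{sec:small} give hand proofs of $7$ and of $6$, respectively.

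For large $n$, the estimate of~\cite{ABPR} remains exponentially better than~\eqref{eqn:explicit}. It uses the Kabatjanskii--Levenstein bound for spherical codes, whereas the proof of Theorem~\ref{thm:main} uses only the total area of the caps.

\end{document}
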